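\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\QSF}{\ensuremath{\mathsf{Q^1S5}}}
\newcommand{\ALCS}{\ensuremath{\mathsf{S5}_{\mathcal{ALC}^u}}}
\newcommand{\FOT}{\ensuremath{\mathsf{FO^2}}}
\newcommand{\coNN}{\textnormal{\textsc{coN2ExpTime}}}
\newcommand{\NN}{\textnormal{\textsc{N2ExpTime}}}
\newcommand{\TwoExp}{\textnormal{\textsc{2ExpTime}}}
\newcommand{\sig}{\mathit{sig}}
\newcommand{\M}{\mathfrak M}
\newcommand{\N}{\mathfrak N}
\newcommand{\Q}{\mathfrak Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ont}{\mathcal O}
\newcommand{\bs}{\boldsymbol\beta}
\newcommand{\av}[1]{\boldsymbol{#1}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\ms}{\mathsf{ms}}
\newcommand{\pos}{\mathsf{pos}}
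\newcommand{\blocks}{\mathsf{blocks}}
\newcommand{\other}{\mathop{\mathsf{other}}}
\newcommand{\eq}{\mathsf{eq}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\nxt}{\mathsf{next}}

\title{Interpolant and Definition Existence in First-Order $\mathsf{S5}$:\\ A Short Proof and the Exact Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kurucz, Wolter and Zakharyaschev proved that the existence of Craig interpolants and of explicit definitions is decidable in \coNN{} and \TwoExp-hard, both for the one-variable fragment \QSF{} of first-order $\mathsf{S5}$ and for the modal description logic \ALCS. We give a short, self-contained proof of a stronger statement: these problems are \coNN-complete. The upper bound is obtained by one filtration that serves both logics. The lower bound rests on the observation that two short formulas without an interpolant can express the joint satisfiability of exponentially many instances of a formula, which suffices to encode doubly exponential tilings. The same reduction determines the complexity of both problems for two-variable first-order logic.
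\end{abstract}

\section{Introduction}\label{intro}

In a logic with the Craig interpolation property (CIP), an implication has an interpolant exactly when it is valid. First-order $\mathsf{S5}$ with constant domains is not such a logic. It has neither the CIP nor the Beth definability property, and the failure is visible with one individual variable~\cite{Fin79,MA98}. The following questions are therefore decision problems in their own right, where $\sig(\varphi)$ is the set of non-logical symbols in $\varphi$.
\begin{description}
\item[\emph{interpolant existence} (IEP)] Given $\varphi$ and $\psi$, is there a formula $\chi$ with $\sig(\chi)\subseteq\sig(\varphi)\cap\sig(\psi)$ such that $\varphi\to\chi$ and $\chi\to\psi$ are valid?
\item[\emph{definition existence} (EDEP)] Given $\varphi$, $\psi$ and a signature $\sigma$, is there a formula $\chi$ with $\sig(\chi)\subseteq\sigma$ such that $\varphi\to(\psi\leftrightarrow\chi)$ is valid?
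\end{description}
Kurucz, Wolter and Zakharyaschev~\cite{KWZ25} studied them for the one-variable fragment \QSF{} and for \ALCS, which extends \QSF{} with the roles of the description logic $\mathcal{ALC}$. Their first main theorem places both problems, for both logics, in \coNN{} and shows them to be \TwoExp-hard. The exact complexity is left open. We prove the following.

\begin{thm}\label{main}
The IEP and EDEP for \QSF{} and for \ALCS{} are \coNN-complete.
\end{thm}

Since $\TwoExp\subseteq\coNN$, this contains the theorem of~\cite{KWZ25}. The variants with ontologies considered there are covered as well (Theorem~\ref{onto}). Apart from textbook facts of model theory, the proof assumes only the \NN-hardness of a standard tiling problem.

For the upper bound, the original proof introduces world, domain and full mosaics, selects families of surjections to assemble models from them, and treats the two logics in turn. Here a model is regarded as an ordinary Kripke structure and is filtrated using one kind of mosaic. Roles and the two $\mathsf{S5}$-modalities are handled by the same bisimulation argument. A Latin square then restores the product shape.

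For the lower bound, the original proof simulates alternating Turing machines by means of three counters, synchronised computation trees and some thirty axiom schemes. We use two independent steps instead. First, a formula $\theta$ with $n$ Boolean parameters is turned into an implication that has an interpolant iff the $2^n$ instances of $\theta$ have no common model. The interpolant is written down explicitly. Second, five axiom schemes with parameters describe a tiling of a torus of side $2^{2^n}$.

The reduction also applies to the two-variable fragment \FOT{} of first-order logic, for which the same gap was left by Jung and Wolter~\cite{JW21}.

\begin{thm}\label{fo2}
The IEP and EDEP for \FOT, with or without equality, are \coNN-hard.
\end{thm}

Matching upper bounds are given in~\cite{JW21} and, for the equality-free case, in~\cite{KWZ25}.

\paragraph{Related work.}
The survey~\cite{KWZ26} lists the bounds \TwoExp{} and \coNN{} for \QSF{} and \FOT, and we know of no later improvement or simplification. Several of our ingredients are borrowed. Mosaics, in the sense of sets of types realised at bisimilar points, come from~\cite{JW21,AJM23}. Pairs of a type and a mosaic occur in~\cite{KWZ25} as `full points', and~\cite{KWZ26} uses them to filtrate models of modal logic with nominals. Taking the transitive closure of a filtration is classical, as is representing commuting equivalence relations by a product frame; see~\cite{BRV01,GKWZ03}.

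The lower bound starts from the counterexample to the CIP of Marx and Areces~\cite{MA98}, which sets three blocks against two. The idea of setting $2^n$ blocks against two, so as to make them all bisimilar, is due to~\cite{KWZ25}. Binary counters and the comparison of grid coordinates in two-dimensional logics go back at least to~\cite{Mar99,HKK03}. Storing a doubly exponential number as a family of addressed bits is also a familiar device; see, e.g.,~\cite{Kaz08}. Our contribution to the lower bound is to read the blocks as an exponentially long conjunction, and to show that this conjunction alone is enough for \NN-hardness.

\paragraph{Structure.}
Section~\ref{prelims} fixes the logics and their bisimulations. Section~\ref{notions} presents the IEP and EDEP as cases of one separation problem and characterises it. Section~\ref{deciding} proves Theorem~\ref{main}, and Section~\ref{sec:onto} adds ontologies. Section~\ref{outlook} mentions open problems, and Appendix~\ref{app} proves Theorem~\ref{fo2}.

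\section{Preliminaries}\label{prelims}

\paragraph{Logics.}
We write \ALCS-concepts as modal \emph{formulas}:
\[
\varphi \ ::=\ \top \mid p \mid \neg\varphi \mid \varphi\land\varphi \mid \Diamond\varphi \mid \exists\varphi \mid \exists R.\varphi .
\]
Here $p$ is a unary \emph{predicate} (concept name), $R$ is a \emph{role name}, and $\exists\varphi$ stands for the restriction $\exists U.\varphi$ along the universal role. The other Booleans and the duals $\Box$, $\forall$ of $\Diamond$, $\exists$ are abbreviations. A \emph{signature} $\sigma$ is a finite set of predicates and role names, and a \emph{$\sigma$-formula} is a formula $\varphi$ with $\sig(\varphi)\subseteq\sigma$. The universal role is a logical symbol. The formulas of \QSF{} are the role-free ones, with $p$ read as $p(x)$ and $\exists$ as $\exists x$.

A \emph{Kripke structure} is a nonempty set of \emph{points} with a valuation of the predicates and a binary relation $\to_\alpha$ for every \emph{modality} $\alpha$, that is, for $\Diamond$, for $\exists$ and for each role name. We write $\langle\alpha\rangle$ for the corresponding operator $\Diamond$, $\exists$ or $\exists R$. The formula $\langle\alpha\rangle\varphi$ is true at $a$ iff $\varphi$ is true at some $b$ with $a\to_\alpha b$.

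A \emph{model} $\M=(W,D,I)$ has nonempty sets $W$ of \emph{worlds} and $D$ of \emph{elements}, and interpretations $p^{I(w)}\subseteq D$ and $R^{I(w)}\subseteq D\times D$ for each $w\in W$. We identify it with the Kripke structure on $W\times D$ in which $p$ is true at $(w,d)$ iff $d\in p^{I(w)}$, and whose edges are
\[
(w,d)\to_\Diamond(w',d),\qquad (w,d)\to_\exists(w,d'),\qquad (w,d)\to_R(w,d')\ \text{ if } (d,d')\in R^{I(w)}.
\]
We write $\M\models\varphi$ if $\varphi$ is true at every point of $\M$. The formula $\varphi$ is \emph{valid}, $\models\varphi$, if this holds for every model $\M$.

\paragraph{Bisimulations.}
The \emph{$\sigma$-modalities} are $\Diamond$, $\exists$ and the role names in $\sigma$. A relation $\bs$ between the points of two Kripke structures is a \emph{$\sigma$-bisimulation} if, for all $(a,a')\in\bs$,
\begin{description}
\item[(atom)] $a$ and $a'$ agree on the predicates in $\sigma$;
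\item[(move)] if $a\to_\alpha b$ for a $\sigma$-modality $\alpha$, then $a'\to_\alpha b'$ for some $b'$ with $(b,b')\in\bs$, and symmetrically.
\end{description}
We write $a\sim_\sigma a'$ if some $\sigma$-bisimulation contains $(a,a')$. As usual, $\sim_\sigma$ is an equivalence relation, is itself a $\sigma$-bisimulation, and preserves the truth of $\sigma$-formulas~\cite{BRV01}.

\section{Main Notions and Characterisation}\label{notions}

\paragraph{Separators.}
Following~\cite{JKW26}, we call a $\sigma$-formula $\chi$ a \emph{$\sigma$-separator} for $\varphi_1,\varphi_2$ if $\models\varphi_1\to\chi$ and $\models\varphi_2\to\neg\chi$. The \emph{separation problem} asks whether given $\varphi_1,\varphi_2$ have a $\sigma$-separator, for a given $\sigma$.

\paragraph{Interpolants and definitions.}
An interpolant for $\varphi$ and $\psi$ is the same as a $(\sig(\varphi)\cap\sig(\psi))$-separator for $\varphi,\neg\psi$. An explicit $\sigma$-definition of $\psi$ modulo $\varphi$ is the same as a $\sigma$-separator for $\varphi\land\psi,\ \varphi\land\neg\psi$. If $\sigma$ has no role names, then all $\sigma$-formulas belong to \QSF. The IEP and EDEP for \QSF{} are thus the restrictions of those for \ALCS{} to role-free inputs. It suffices to prove the upper bound for separation in \ALCS{} and the lower bounds for \QSF.

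We say that $\varphi_1,\varphi_2$ are \emph{$\sigma$-bisimulation consistent} if there are models $\M_i$ with points $a_i$, for $i=1,2$, such that $\M_i,a_i\models\varphi_i$ and $a_1\sim_\sigma a_2$. The next criterion is standard, and we include its proof for completeness.

\begin{thm}\label{crit}
Formulas $\varphi_1,\varphi_2$ have no $\sigma$-separator iff they are $\sigma$-bisimulation consistent.
\end{thm}
\begin{proof}
$(\Leftarrow)$ A separator would distinguish $a_1$ from $a_2$.

$(\Rightarrow)$ For every finite set $\Gamma$ of $\sigma$-formulas, some point satisfying $\varphi_1$ agrees on $\Gamma$ with some point satisfying $\varphi_2$, possibly in another model. Otherwise the disjunction of the complete Boolean descriptions over $\Gamma$ that are satisfiable together with $\varphi_1$ would be a separator. Models are two-sorted first-order structures, in which our formulas are first-order expressible. So compactness gives $\M_i,a_i\models\varphi_i$ such that $a_1$ and $a_2$ agree on all $\sigma$-formulas. Passing to elementary extensions, we may take the $\M_i$ to be $\omega$-saturated~\cite{CK90}.

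Agreement on all $\sigma$-formulas is then a $\sigma$-bisimulation. Indeed, let $a$ agree with $a'$, and let $a\to_\alpha b$ for a $\sigma$-modality $\alpha$. For each finite set $\Gamma$ of $\sigma$-formulas true at $b$, the formula $\langle\alpha\rangle\bigwedge\Gamma$ is true at $a$, and hence at $a'$. By saturation, some $\alpha$-successor of $a'$ agrees with $b$.
\end{proof}

\section{Deciding the IEP and EDEP}\label{deciding}

\subsection{Upper bound}

Fix $\varphi_1$, $\varphi_2$ and $\sigma$. Let $\Phi$ consist of the subformulas of $\varphi_1,\varphi_2$ and the predicates in $\sigma$, and let $s=|\Phi|$. A filtration of a model need not be a model, but it retains the following properties. Call a Kripke structure a \emph{quasimodel} if
\begin{description}
\item[(q1)] $\to_\Diamond$ and $\to_\exists$ are equivalence relations;
\item[(q2)] every $\to_\exists$-class meets every $\to_\Diamond$-class;
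\item[(q3)] ${\to_R}\subseteq{\to_\exists}$ for every role name $R$.
\end{description}

\begin{lem}\label{filt}
If $\varphi_1,\varphi_2$ are $\sigma$-bisimulation consistent, then they are true at $\sigma$-bisimilar points of two quasimodels with at most $2^{s+1}\cdot 2^{2^{s+1}}$ points each.
\end{lem}
\begin{proof}
Let $\M_i,a_i\models\varphi_i$ with $a_1\sim_\sigma a_2$, and let $\M$ be the disjoint union of the Kripke structures $\M_1$ and $\M_2$. The \emph{type}, \emph{mosaic} and \emph{label} of a point $a$ of $\M_i$ are, respectively,
\[
\tp(a)=\bigl(i,\{\chi\in\Phi\mid a\models\chi\}\bigr),\qquad
\ms(a)=\{\tp(b)\mid b\in\M,\ b\sim_\sigma a\},\qquad
f(a)=\bigl(\tp(a),\ms(a)\bigr).
\]
There are at most $2^{s+1}$ types, which gives the stated bound on the number of labels.

Let $\Q$ be the following Kripke structure on the set of labels. A predicate $p$ is true at $f(a)$ iff $p\in\Phi$ and $a\models p$. Put
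\[
{\Rightarrow_\alpha}=\{(f(a),f(b))\mid a\to_\alpha b \text{ in }\M\}.
\]
The relation $\to_\alpha$ of $\Q$ is $\Rightarrow_\alpha$ if $\alpha$ is a role name, and the transitive closure of $\Rightarrow_\alpha$ if $\alpha\in\{\Diamond,\exists\}$. As types record the index $i$, the structure $\Q$ is the disjoint union of $\Q_1=f(\M_1)$ and $\Q_2=f(\M_2)$. We check three claims.

$(i)$ \emph{Each $\Q_i$ is a quasimodel.} The relations $\Rightarrow_\Diamond$ and $\Rightarrow_\exists$ are reflexive and symmetric, which gives (q1). The $\to_\exists$-class of $f(w,d)$ and the $\to_\Diamond$-class of $f(w',d')$ both contain $f(w,d')$, which gives (q2). Condition (q3) is inherited from $\M_i$.

$(ii)$ \emph{For $\chi\in\Phi$, we have $\Q,f(a)\models\chi$ iff $\M,a\models\chi$.} We use induction on $\chi$. Only the direction from left to right for $\chi=\langle\alpha\rangle\xi$ needs an argument. Suppose $f(a)\to_\alpha f(b)$ and $\Q,f(b)\models\xi$, so that $b\models\xi$ by the induction hypothesis. If $\alpha$ is a role name, then $a'\to_\alpha b'$ for some $a',b'$ with the same types as $a,b$. Hence $a'\models\chi$, and so $a\models\chi$. Otherwise, $\to_\alpha$ is an equivalence relation in $\M$. Then $b\models\chi$, and the types at the two ends of any $\Rightarrow_\alpha$-edge agree on $\chi$. Following the path from $f(a)$ to $f(b)$ gives $a\models\chi$.

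$(iii)$ \emph{Having the same mosaic is a $\sigma$-bisimulation on $\Q$.} Observe first that
\begin{equation}\label{key}
\text{if a label $u$ has mosaic $\ms(a)$, then $u=f(a')$ for some $a'\sim_\sigma a$.}
\end{equation}
Indeed, the type of any label belongs to its mosaic. So the type of $u$ is $\tp(a')$ for some $a'\sim_\sigma a$, and $a'\sim_\sigma a$ implies $\ms(a')=\ms(a)$.

Condition (atom) is immediate from~\eqref{key}. For (move), let $\alpha$ be a $\sigma$-modality. Consider an edge $f(a)\Rightarrow_\alpha f(b)$ arising from $a\to_\alpha b$, and a label $u$ with mosaic $\ms(a)$. Take $a'$ as in~\eqref{key}, and then $b'\sim_\sigma b$ with $a'\to_\alpha b'$. We obtain $u\Rightarrow_\alpha f(b')$ and $\ms(b')=\ms(b)$. Thus (move) holds for $\Rightarrow_\alpha$ and, by iteration, for its transitive closure.

As $\ms(a_1)=\ms(a_2)$, the points $f(a_1)$ of $\Q_1$ and $f(a_2)$ of $\Q_2$ are as required.
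\end{proof}

\begin{lem}\label{latin}
For every quasimodel $\Q$ with $k<\omega$ points, there are a model $(W,D,I)$ with $|W|,|D|\le k^2$ and a map $g$ from $W\times D$ onto $\Q$ whose graph is a bisimulation for every signature.
\end{lem}
\begin{proof}
Let $X$ range over the $\to_\exists$-classes and $Y$ over the $\to_\Diamond$-classes. By (q2), we can fix surjections $g_{X,Y}\colon\Z_k\to X\cap Y$. Take the pairs $(X,i)$ as worlds and the pairs $(Y,j)$ as elements, where $i,j\in\Z_k$, and put
\[
g\bigl((X,i),(Y,j)\bigr)=g_{X,Y}(i+j).
\]
For a fixed world $w=(X,i)$, the values $g(w,d)$ range over exactly $X$. For a fixed element $d=(Y,j)$, they range over exactly $Y$. So $g$ is onto and satisfies (move) for $\exists$ and $\Diamond$. Now let $d\in p^{I(w)}$ iff $p$ is true at $g(w,d)$, and let $(d,d')\in R^{I(w)}$ iff $g(w,d)\to_R g(w,d')$. This gives (atom). It also gives (move) for $R$, since by (q3) every $R$-successor of $g(w,d)$ has the form $g(w,d')$.
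\end{proof}

Theorem~\ref{crit} and the two lemmas yield:

\begin{thm}\label{upper}
Formulas $\varphi_1,\varphi_2$ have no $\sigma$-separator iff their $\sigma$-bisimulation consistency is witnessed by models with $2^{2^{O(s)}}$ worlds and elements.
\end{thm}

To certify that there is no separator, guess two such models over the symbols of the input, a point in each, and a relation between the models. The required conditions can be checked in time polynomial in the size of the guess and the input. So separation is in \coNN, which is the upper bound of Theorem~\ref{main}.

\subsection{Lower bound}

All formulas in this subsection are role-free. The \emph{value} of a tuple $\av p=(p_0,\dots,p_{n-1})$ of predicates at a point is the number in $\Z_{2^n}$ whose $j$th bit is the truth-value of $p_j$. We write $[\av p=0]$, $[\av p=\av q]$ and $[\av p=\av q+1]$ for Boolean formulas of size $O(n^2)$ that express these relations between values modulo $2^n$. For instance, the last of them is $\bigwedge_{j<n}\bigl(\neg(p_j\leftrightarrow q_j)\leftrightarrow\bigwedge_{l<j}q_l\bigr)$.

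A \emph{template} is a formula $\theta$ with a distinguished tuple $\av h$ of $n\ge2$ predicates, its \emph{parameters}. For $i<2^n$, the \emph{instance} $\theta[i]$ is obtained by replacing each $h_j$ by $\top$ or $\bot$, according to the $j$th bit of $i$. A \emph{solution} of $\theta$ is a model $\N$ with $\N\models\theta[i]$ for all $i<2^n$. We reduce the existence of a solution to non-separability, and then tiling to the existence of a solution.

\paragraph{From templates to separators.}
For a fresh predicate $e$ and tuples $\av h,\av g$ of the same length $n\ge1$, let $\blocks(\av h,\av g)$ be the formula
\[
\Box\forall\Bigl(\bigwedge_{j<n}\bigl((h_j\to\forall h_j)\land(g_j\to\Box g_j)\bigr)\land\bigl(e\leftrightarrow[\av h=\av g]\bigr)\land\Diamond e\land\exists[\av g=\av h+1]\Bigr).
\]
In a model of this formula, the value of $\av h$ depends only on the world and the value of $\av g$ only on the element. Let $W_i$ be the set of worlds, and $D_i$ the set of elements, with value $i$. Then $e$ is true exactly on the union of the sets $W_i\times D_i$. The last two conjuncts say that $D_i\neq\emptyset$ implies $W_i\ne\emptyset$, and that $W_i\ne\emptyset$ implies $D_{i+1}\ne\emptyset$. So all of the $2^n$ sets $W_i\times D_i$ are nonempty. We call the submodel on $W_i\times D_i$ \emph{block $i$}.

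Let $\xi^e$ be the result of replacing every subformula $\langle\alpha\rangle\zeta$ of $\xi$ by $\langle\alpha\rangle(e\land\zeta)$, recursively, and let
\[
\other\xi=\exists\bigl(\neg e\land\Diamond(e\land\xi)\bigr).
\]
At a point of a block, $\xi^e$ says that $\xi$ is true at this point when evaluated within the block. The formula $\other\xi$ says that $\xi$ is true at some point of a different block.

Given a template $\theta$ with parameters $\av h$, take a fresh $n$-tuple $\av g$ and two fresh single predicates $h',g'$. Let $\sigma$ consist of $e$ and the predicates of $\theta$ other than its parameters, and set
\[
\varphi_1=\blocks(\av h,\av g)\land\Box\forall(e\to\theta^e),\qquad
\varphi_2=\blocks(h',g')\land\Box\forall\bigwedge_{p\in\sigma}(p\to p).
\]
Thus $\varphi_1$ says that there are $2^n$ blocks and that $\theta[i]$ holds throughout block $i$, for each $i$. The formula $\varphi_2$ says that there are two blocks. Its last conjunct only serves to make $\sig(\varphi_1)\cap\sig(\varphi_2)=\sigma$. The number of blocks is determined by $e$, so $\varphi_1\to\neg\varphi_2$ is always valid.

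\begin{lem}\label{gadget}
The template $\theta$ has a solution iff $\varphi_1,\varphi_2$ have no $\sigma$-separator.
\end{lem}
\begin{proof}
$(\Rightarrow)$ Let $\N=(W,D,I)$ be a solution. For $r\in\{2^n,2\}$, let $\N_r$ have worlds $W\times\Z_r$ and elements $D\times\Z_r$. At the point $((w,i),(d,j))$, make $e$ true iff $i=j$, and give the other predicates in $\sigma$ the truth-values they have at $(w,d)$ in $\N$. Give $\av h,\av g$ (for $r=2^n$) or $h',g'$ (for $r=2$) the values $i,j$. Every block is a copy of $\N$ on $\sigma\setminus\{e\}$, so $\N_{2^n}\models\varphi_1$ and $\N_2\models\varphi_2$. Relate
\begin{equation}\label{bisim}
((w,i),(d,j))\text{ in }\N_{2^n}\quad\text{to}\quad((w,i'),(d,j'))\text{ in }\N_2\quad\text{whenever}\quad i=j\Leftrightarrow i'=j'.
\end{equation}
This is a $\sigma$-bisimulation. To answer a move, copy its component in $W$ or $D$, and choose the new index equal to, or different from, the unchanged index as required. Both choices are available because $r\ge2$. Hence there is no $\sigma$-separator.

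$(\Leftarrow)$ Suppose $\theta$ has no solution. We claim that the $\sigma$-formula
\[
\chi=\Diamond\exists\Bigl(e\land\bigwedge_{i<2^n}\other\,\other\,\bigl(\Box\forall\,\theta[i]\bigr)^e\Bigr)
\]
is a separator. A model of $\varphi_1$ has at least three blocks, so two $\other$-steps lead from any block to any block, including itself. As $\theta[i]$ holds throughout block $i$, the formula $\chi$ is true. In a model of $\varphi_2$, two $\other$-steps can only lead back to the block where they started. If $\chi$ were true there, some block would satisfy every $\theta[i]$ at all of its points, and so would be a solution.
\end{proof}

\begin{exa}
The template $\top$ has a solution, so the valid implication $\varphi_1\to\neg\varphi_2$ has no interpolant. This is essentially the counterexample of~\cite{MA98}. The template $p\leftrightarrow h_0$ has no solution, although each of its instances has a model. Here $\varphi_1$ is satisfiable and $\chi$ is an interpolant. \hfill$\dashv$
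\end{exa}

\paragraph{From tilings to templates.}
An instance of the \emph{tiling problem} consists of a finite set $T$ of tiles, relations $H_1,H_2\subseteq T\times T$, tiles $t_0,\dots,t_\ell$, and a number $n\ge2$ in unary with $n>\ell$. Let $N=2^{2^n}$, $\varepsilon_1=(1,0)$ and $\varepsilon_2=(0,1)$. The question is whether there is a \emph{tiling}, that is, a map $\tau\colon\Z_N^2\to T$ such that
\[
\bigl(\tau(z),\tau(z+\varepsilon_a)\bigr)\in H_a\ \text{ for all $z$ and $a=1,2$},\qquad \tau(j,0)=t_j\ \text{ for } j\le\ell .
\]
This problem is \NN-hard by~\cite[Theorem~6.1.2]{BGG97}.

We let every world and every element carry a position in $\Z_N^2$. A coordinate has $2^n$ bits, and the $i$th instance of the template deals with bit $i$. Besides the parameters $\av h$, we use $n$-tuples $\av c$ (the address of a stored bit) and $\av k$ (a pointer), the tiles $t\in T$ as predicates, and predicates $x_a,y_a,r_a$ for $a=1,2$. Put
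\begin{align*}
X_a&=\exists\bigl(x_a\land[\av h=\av c]\bigr), & X_a^-&=\exists\bigl(x_a\land[\av h=\av c+1]\bigr),\\
Y_a&=\Diamond\bigl(y_a\land[\av h=\av c]\bigr), & Y_a^-&=\Diamond\bigl(y_a\land[\av h=\av c+1]\bigr).
\end{align*}
In any model, the truth of $X_a[i]$ depends only on the world and that of $Y_a[i]$ only on the element. Define $\pos(w),\pos(d)\in\Z_N^2$ as follows: bit $i$ of $\pos(w)_a$ is the truth-value of $X_a[i]$ at $w$, and bit $i$ of $\pos(d)_a$ is the truth-value of $Y_a[i]$ at $d$. For $i>0$, the instances $X_a^-[i]$ and $Y_a^-[i]$ give the preceding bits. Let
\[
\eq_a=(X_a\leftrightarrow Y_a),\qquad
\inc_a=\Bigl(\neg\eq_a\leftrightarrow\bigl([\av h=0]\lor(X_a^-\land\neg Y_a^-)\bigr)\Bigr).
\]
Adding one changes bit $0$, and changes bit $i>0$ iff it turns bit $i-1$ from $1$ to $0$. So, at any point $(w,d)$,
\begin{itemize}
\item[--] all instances of $\eq_a$ are true iff $\pos(d)_a=\pos(w)_a$;
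\item[--] all instances of $\inc_a$ are true iff $\pos(d)_a=\pos(w)_a+1$ in $\Z_N$.
\end{itemize}
Write $\nxt_a\,\xi$ for $\exists(r_a\land\Diamond\xi)$. The template $\theta$ is the conjunction of the following formulas, for all $t\in T$ and $a=1,2$:
\begin{align}
& t\to\eq_1\land\eq_2,\label{t1}\\
& (r_1\to\inc_1\land\eq_2)\land(r_2\to\eq_1\land\inc_2),\label{t2}\\
& \exists t\land\Diamond t'\land[\av h=\av k]\to\neg(\eq_1\land\eq_2),\quad\text{for } t'\in T\setminus\{t\},\label{t3}\\
& t\to\textstyle\bigvee_{(t,t')\in H_a}\nxt_a\,t',\label{t4}\\
& \Diamond\exists\bigl(t_0\land\nxt_1(t_1\land\dots\land\nxt_1\,t_\ell)\bigr).\label{t5}
\end{align}
It can be written down in polynomial time. Saying that two positions differ would normally take a disjunction over $2^n$ bits. In~\eqref{t3} this is avoided by letting $\av k$ point to a bit at which they differ.

\begin{lem}\label{tiling}
A tiling exists iff $\theta$ has a solution. In that case, $\theta$ has a solution with $W=D$.
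\end{lem}
\begin{proof}
$(\Rightarrow)$ Given a tiling $\tau$, let $W=D=\Z_N^2$. At a point $(w,d)$, interpret the predicates as follows:
\begin{itemize}
\item[--] $t$ is true iff $w=d$ and $\tau(w)=t$, and $r_a$ is true iff $d=w+\varepsilon_a$;
\item[--] $\av c$ has the value $c=(w_1+d_1)\bmod 2^n$, and $x_a$ and $y_a$ are the $c$th bits of $w_a$ and $d_a$, respectively;
\item[--] if $w\ne d$, then the value of $\av k$ is some $i$ such that $w_a$ and $d_a$ differ in bit $i$, for some $a$ (otherwise it is arbitrary).
\end{itemize}
If either $w$ or $d$ is fixed, $\av c$ still takes every value. Hence $\pos(w)=w$ and $\pos(d)=d$, and all instances of~\eqref{t1} and~\eqref{t2} hold. If $\exists t\land\Diamond t'$ is true at $(w,d)$ with $t\ne t'$, then $\tau(w)=t$ and $\tau(d)=t'$, so $w\neq d$. The choice of $\av k$ now gives~\eqref{t3}. Formulas~\eqref{t4} and~\eqref{t5} hold because $\tau$ is a tiling.

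$(\Leftarrow)$ Take a solution. Say that a tile $t$ \emph{occurs at} $z\in\Z_N^2$ if $t$ is true at some $(w,d)$ with $\pos(w)=z$. By~\eqref{t1}, we then have $\pos(d)=z$ as well.

At most one tile occurs at any $z$. For suppose that distinct $t$ and $t'$ are true at $(w,d)$ and $(w',d')$, with $\pos(w)=\pos(d')=z$. Then $\exists t\land\Diamond t'$ is true at $(w,d')$. Let $i$ be the value of $\av k$ at this point. The $i$th instance of~\eqref{t3} gives $\pos(w)\ne\pos(d')$, a contradiction.

By~\eqref{t2}, if $\nxt_a\,\xi$ is true at $(w,d)$, then $\xi$ is true at some $(w',d')$ with $\pos(d')=\pos(w)+\varepsilon_a$. So, by~\eqref{t5}, there is $z_0$ such that $t_j$ occurs at $z_0+j\varepsilon_1$ for all $j\le\ell$. By~\eqref{t4}, whenever $t$ occurs at $z$, some $t'$ with $(t,t')\in H_a$ occurs at $z+\varepsilon_a$. It follows that exactly one tile occurs at each position. Taking $\tau(z)$ to be the tile at $z_0+z$, we obtain a tiling.
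\end{proof}

By Lemmas~\ref{gadget} and~\ref{tiling}, the formulas $\varphi_1$ and $\neg\varphi_2$ have an interpolant iff there is no tiling. So the IEP for \QSF{} is \coNN-hard, even for valid implications. For the EDEP, take a fresh predicate $q$ and let
\[
\delta=\Box\forall\bigl((q\to\varphi_1)\land(\neg q\to\varphi_2)\bigr).
\]
The formula $\delta\land q$ implies $\varphi_1$, and any model of $\varphi_1$ becomes a model of $\delta\land q$ when $q$ is made true everywhere. The same holds for $\delta\land\neg q$ and $\varphi_2$, with $q$ false everywhere. As $q\notin\sigma$, the explicit $\sigma$-definitions of $q$ modulo $\delta$ are exactly the $\sigma$-separators for $\varphi_1,\varphi_2$. This completes the proof of Theorem~\ref{main}.

\section{Ontologies in \ALCS}\label{sec:onto}

An \emph{ontology} $\Ont$ is a finite set of inclusions $\xi\sqsubseteq\zeta$. Let $\Ont^c$ be the conjunction of the corresponding formulas $\forall(\xi\to\zeta)$. Then $\Ont\models\varphi\sqsubseteq\psi$ means $\models\Ont^c\land\varphi\to\psi$. The following three problems are considered in~\cite{KWZ25}. In each of them, $\Ont$ and $\sigma$ are part of the input.
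\begin{description}
\item[\emph{IEP modulo ontologies}] For given $\varphi,\psi$, does some $\sigma$-formula $\chi$ satisfy $\Ont\models\varphi\sqsubseteq\chi$ and $\Ont\models\chi\sqsubseteq\psi$?
\item[\emph{EDEP modulo ontologies}] For a given predicate $q$, does some $\sigma$-formula $\chi$ satisfy $\Ont\models q\sqsubseteq\chi$ and $\Ont\models\chi\sqsubseteq q$?
\item[\emph{ontology interpolant existence}] For given $\varphi,\psi$, does $\Ont$ entail all inclusions of some ontology $\Ont'$ over $\sigma$ with $\Ont'\models\varphi\sqsubseteq\psi$?
\end{description}

\begin{thm}\label{onto}
All three problems are \coNN-complete.
\end{thm}
\begin{proof}
The first problem asks for a $\sigma$-separator for $\Ont^c\land\varphi,\ \Ont^c\land\neg\psi$, and the second for one for $\Ont^c\land q,\ \Ont^c\land\neg q$. The third has a positive answer iff $\Ont^c,\ \varphi\land\neg\psi$ have a $\sigma$-separator. Indeed, a suitable $\Ont'$ gives the separator $(\Ont')^c$. Conversely, a separator $\chi$ gives $\Ont'=\{\top\sqsubseteq\chi\}$. So the upper bounds follow from Theorem~\ref{upper}.

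For hardness, take $\varphi_1,\varphi_2,\delta,\sigma$ from Section~\ref{deciding}. Use $\Ont=\emptyset$ with $\varphi_1\sqsubseteq\neg\varphi_2$ for the first problem, $\Ont=\{\top\sqsubseteq\delta\}$ with $q$ for the second, and $\Ont=\{\top\sqsubseteq\varphi_1\}$ with $\varphi_2\sqsubseteq\bot$ for the third. In each case the answer is positive iff $\varphi_1,\varphi_2$ have a $\sigma$-separator.
\end{proof}

\section{Outlook}\label{outlook}

The proof above leaves the following questions open.
\begin{itemize}
\item[--] How large do interpolants in \QSF{} have to be, and how can they be computed efficiently? Theorem~\ref{crit} uses compactness and gives no bound. Our hard instances have an interpolant of singly exponential size whenever they have one at all. For hybrid logics, elementary bounds are obtained in~\cite{JKW26}.
\item[--] Is the IEP for the one-variable fragment of first-order $\mathsf K$ elementary? It is shown to be decidable in~\cite{KWZ25}. Both lemmas of our upper bound use the fact that $\to_\Diamond$ is an equivalence relation, so they do not apply to that logic.
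\end{itemize}

\appendix

\section{Connections with \FOT}\label{app}

\begin{proof}[Proof of Theorem~\ref{fo2}]
Translate each role-free formula $\xi$ into an equality-free \FOT-formula $\xi^\dagger$ by reading $p$ as $p(y,x)$, $\Diamond$ as $\exists y$, and $\exists$ as $\exists x$. A first-order structure for these binary predicates is the same thing as a model with $W=D$, and the translation preserves truth. Given a tiling instance, take $\varphi_1,\varphi_2,\chi,\delta,\sigma$ as in Section~\ref{deciding}. The four formulas translate into sentences.

If there is no tiling, then $\chi^\dagger$ is an equality-free $\sigma$-separator for $\varphi_1^\dagger,\varphi_2^\dagger$.

If there is a tiling, then Lemma~\ref{tiling} gives a solution with $W=D$. The models $\N_{2^n}$ and $\N_2$ from Lemma~\ref{gadget} are then first-order structures. In either of them, the truth of any atom over $\sigma\cup\{=\}$ in the variables $x,y$ at a pair $((w,i),(d,j))$ is determined, in the same way, by $w$, $d$ and whether $i=j$. So pairs related by~\eqref{bisim} satisfy the same atoms. The relation has the back-and-forth property for both variables. By induction, related pairs satisfy the same \FOT-formulas over $\sigma$, equality included. Hence $\varphi_1^\dagger,\varphi_2^\dagger$ have no $\sigma$-separator in \FOT.

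This proves hardness of the IEP, with and without equality. For the EDEP, ask for a $\sigma$-definition of $q(y,x)$ modulo $\delta^\dagger$ and argue as at the end of Section~\ref{deciding}.
\end{proof}

\begin{thebibliography}{GKWZ03}

\bibitem[AJM$^+$23]{AJM23}
A.~Artale, J.~C. Jung, A.~Mazzullo, A.~Ozaki, and F.~Wolter.
Living without Beth and Craig: Definitions and interpolants in description and modal logics with nominals and role inclusions.
\emph{ACM Trans. Comput. Log.}, 24(4):34:1--34:51, 2023.

\bibitem[BGG97]{BGG97}
E.~B\"orger, E.~Gr\"adel, and Y.~Gurevich.
\emph{The Classical Decision Problem}. Springer, 1997.

\bibitem[BRV01]{BRV01}
P.~Blackburn, M.~de Rijke, and Y.~Venema.
\emph{Modal Logic}. Cambridge University Press, 2001.

\bibitem[CK90]{CK90}
C.~C. Chang and H.~J. Keisler.
\emph{Model Theory}. North-Holland, third edition, 1990.

\bibitem[Fin79]{Fin79}
K.~Fine.
Failures of the interpolation lemma in quantified modal logic.
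\emph{J. Symb. Log.}, 44(2):201--206, 1979.

\bibitem[GKWZ03]{GKWZ03}
D.~M. Gabbay, A.~Kurucz, F.~Wolter, and M.~Zakharyaschev.
\emph{Many-Dimensional Modal Logics: Theory and Applications}. Elsevier, 2003.

\bibitem[HKK$^+$03]{HKK03}
I.~Hodkinson, R.~Kontchakov, A.~Kurucz, F.~Wolter, and M.~Zakharyaschev.
On the computational complexity of decidable fragments of first-order linear temporal logics.
In \emph{Proc. TIME-ICTL 2003}, pages 91--98, 2003.

\bibitem[JKW26]{JKW26}
J.~C. Jung, J.~Ko{\l}odziejski, and F.~Wolter.
Computation and size of interpolants for hybrid modal logics.
In \emph{Proc. LICS 2026}. arXiv:2602.15821.

\bibitem[JW21]{JW21}
J.~C. Jung and F.~Wolter.
Living without Beth and Craig: Definitions and interpolants in the guarded and two-variable fragments.
In \emph{Proc. LICS 2021}, pages 1--14, 2021.

\bibitem[Kaz08]{Kaz08}
Y.~Kazakov.
$\mathcal{RIQ}$ and $\mathcal{SROIQ}$ are harder than $\mathcal{SHOIQ}$.
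In \emph{Proc. KR 2008}, 2008.

\bibitem[KWZ25]{KWZ25}
A.~Kurucz, F.~Wolter, and M.~Zakharyaschev.
Deciding the existence of interpolants and definitions in first-order modal logic.
\emph{Log. Methods Comput. Sci.}, 21(4):6:1--6:51, 2025. arXiv:2303.04598.

\bibitem[KWZ26]{KWZ26}
A.~Kurucz, F.~Wolter, and M.~Zakharyaschev.
From interpolating formulas to separating languages and back again.
In \emph{Theory and Applications of Craig Interpolation}. Ubiquity Press, 2026. arXiv:2508.12805.

\bibitem[MA98]{MA98}
M.~Marx and C.~Areces.
Failure of interpolation in combined modal logics.
\emph{Notre Dame J. Formal Log.}, 39(2):253--273, 1998.

\bibitem[Mar99]{Mar99}
M.~Marx.
Complexity of products of modal logics.
\emph{J. Log. Comput.}, 9(2):197--214, 1999.

\end{thebibliography}

\end{document}
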